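\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\area}{\mathrm{Area}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\iv}{^{-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Prescribing Dehn functions with stacks and mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ol'shanskii proved that $n^sf(n)^3$ is equivalent to the Dehn function of a finitely presented group for every integer $s\ge2$ and every suitable function $f$. In particular, the isoperimetric spectrum contains every $\alpha\ge 2$ computable in double exponential time. We give a short proof that does not use S-machines. A row of square tiles over a finite field serves as a stack, and two involutions added to an HNN extension of a free group turn running time into area. From group theory we need only the basic facts on HNN extensions and Greendlinger's lemma.
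\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the theorem and a corollary}

Let a group be given by a finite presentation. If a word $w$ represents the identity, then $\area(w)$ is the least number of conjugates of relators and their inverses whose product is freely equal to $w$. The \emph{Dehn function} $d(n)$ is the largest area of such a word of length $|w|\le n$. For non-decreasing functions one writes $f_1\preceq f_2$ if $f_1(n)\le cf_2(cn)+cn$ for some integer $c$ and all $n$, and one calls them \emph{equivalent} if also $f_2\preceq f_1$. All finite presentations of a group have equivalent Dehn functions.

The exponents $\alpha\ge1$ for which $n^\alpha$ is equivalent to a Dehn function form the \emph{isoperimetric spectrum}. It has no points strictly between $1$ and $2$ \cite{Gr,O91}. Bridson \cite{B} found the first non-integer points, and Brady and Bridson \cite{BB} showed that the spectrum is dense in $[2,\infty)$. Sapir, Birget and Rips \cite{SBR} introduced S-machines and realized a very large class of functions $\succeq n^4$. Ol'shanskii \cite{O18} reached down to $n^2$ with the following class.

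\begin{df}\label{sui}
A non-decreasing function $f$ from the positive integers to the positive integers is \emph{suitable} if
\begin{itemize}
\item[(i)] $f(n)^3=O(n)$;
\item[(ii)] $f(cn)=O(f(n))$ for each fixed positive integer $c$;
\item[(iii)] some non-deterministic Turing machine ${\bf M}_0$ recognizes the values $f(n)$ in time $O(n^{1/3})$. That is, for some integer $c\ge1$,
\begin{itemize}
\item[(a)] for every $n$, the unary word $a^{f(n)}$ is accepted by a computation of at most $cn^{1/3}$ steps;
\item[(b)] if a computation of $\tau$ steps accepts $a^k$, then $k=f(n)$ for some $n\le c\tau^3$.
\end{itemize}
\end{itemize}
\end{df}

\begin{rk}
The inequality in (b) spells out the link between $n$ and the computation that produces $f(n)$. It is implicit in \cite[Definition 1.2]{O18}, and the proof there (Subsection 4.4) uses it in the form that this computation has $\Theta(n^{1/3})$ steps. A machine that has $n$ or $\lfloor n^{1/3}\rfloor$ on a tape can be made to satisfy it by idling. It cannot be omitted. Otherwise all the functions $\lceil n^\beta\rceil$, $0<\beta<1/3$, would be suitable, since they take every positive integer value, whereas there are only countably many finite presentations.
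\end{rk}

\begin{theorem}[Ol'shanskii \cite{O18}]\label{main}
If $f$ is suitable and $s\ge2$ is an integer, then some finitely presented group has Dehn function equivalent to $n^sf(n)^3$.
\end{theorem}

The original proof takes more than a hundred pages, and it also relies on the simulation of Turing machines by S-machines from \cite{SBR}. That simulation has since been made faster \cite{CW}, and the diagram technique of \cite{O18} has been extended to give further Dehn functions \cite{GW}, but we know of no short proof in the literature. We deduce Theorem \ref{main}, for all $s$ at once, from a more general statement.

\begin{theorem}\label{gen}
Mark some of the commands of a non-deterministic multi-tape Turing machine. Let $\nu(n)$ be the largest number of marked steps in a computation that starts with empty tapes and has length at most $n$; the computation need not halt. Then some finitely presented group has Dehn function equivalent to $n^22^{\nu(n)}$.
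\end{theorem}

The best known consequence of Theorem \ref{main} follows directly from this.

\begin{cy}[\cite{O18}]
Suppose that a real number $\alpha\ge2$ can be computed with error $O(2^{-m})$ in time $O(2^{2^m})$. Then $\alpha$ belongs to the isoperimetric spectrum.
\end{cy}

\begin{proof}
Let a machine guess an integer $i\ge1$ and idle for $\Theta(2^i)$ steps. Taking $m=\lfloor\log_2i\rfloor$, it computes $\alpha$ with error $O(1/i)$ in time $O(2^i)$, and then it makes $(\alpha-2)i+O(1)$ marked steps. For this machine $\nu(n)=(\alpha-2)\log_2n+O(1)$.
\end{proof}

\subsection{Outline of the proof}

Put $g(n)=2^{\nu(n)}$. We keep the general plan of \cite{SBR,O18}, which goes back to Novikov and Boone (see \cite[Chapter 12]{R}). The steps of a machine become conjugations in an HNN extension $M$ of a free group, and a \emph{hub} relation is added. As in \cite{O18}, the area comes from long thin disks, with perimeter about $n$ and about $ng(n)$ layers. Three changes make the proof short.

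The first concerns the machine. An S-machine can apply a rule that does not fit its tape, thereby lengthening the tape, and later repair the damage. Much of \cite{O18} is spent on controlling such computations. Our rules are rows of tiles, and they preserve the length of every word to which they apply. Lemma \ref{stack} shows that such rows can work as a stack. The tiles form a bireversible automaton of the kind used to generate lamplighter groups in \cite{BDR,SS}, and their description by a rational function of degree one is taken from \cite{SS}. The link between such tiles and square complexes is known from \cite{KP,GM}, and four-way deterministic tiles were used to simulate Turing machines, by a different method, in \cite{Lu}. One extra rule changes the length of the tape, but only of a blank one. It cannot be used on two separate occasions, because the configurations of our machine form a tree. For this we record the history of the computation, following Bennett \cite{Ben}. The linear bound on space that the argument needs is then immediate (Lemma \ref{width}).

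The second change concerns the hub. We add to $M$ two involutions $\xi,\eta$, each centralizing a free subgroup, and the relation $(\xi\eta)^L=1$. The resulting group $G$ maps to the semidirect product of a Coxeter group and $M$, an analogue of the graph-wreath products of \cite{C,KM}. Greendlinger's lemma, applied in the Coxeter group, finds a place where a trivial word can be simplified.

Finally, each simplification is paid for by the decrease of a single quadratic weight (Section \ref{upper}). Like the dispersion of \cite{OS06} and the mixture of \cite{O12,O18}, this weight essentially counts pairs of letters. It does the work of the combs, $G$-areas, shafts and designs of \cite{O18}.

\section{The machine}

\subsection{A tree of configurations}

A \emph{stack machine} has finitely many states, one of them initial, finitely many stacks, a finite alphabet of symbols, and finitely many instructions. An instruction specifies an old state, a new state and, for each stack, at most one symbol to pop and at most one symbol to push afterwards. It applies if the machine is in the old state and the symbols to be popped are on top. We write the top of a stack on the right. A \emph{run} starts at the \emph{initial configuration}, with the initial state and empty stacks.

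Two stacks with bottom markers imitate a tape. So each command of a Turing machine can be replaced by a non-empty sequence of instructions of bounded length, the last of which is marked if the command is. This does not change the equivalence class of $n^22^{\nu(n)}$. We therefore fix a stack machine $\bf S$ with some marked instructions, define $\nu$ by its runs, and put $g(n)=2^{\nu(n)}$ for $n\ge0$. Without changing $g$, we add an unmarked instruction that lets $\bf S$ idle in its initial state. Constants in the $O$-notation depend only on $\bf S$.

For a stack machine $\bf P$ and an integer $\mu\ge1$, consider the directed graph whose vertices are the configurations with at most $\mu$ symbols on each stack and whose edges are the applications of instructions. Let $\cC_\mu({\bf P})$ be the connected component of the initial configuration, the directions of edges being ignored. Its \emph{depth} is the largest distance of a vertex from the initial configuration.

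\begin{lemma}\label{tree}
There is a stack machine $\bf P$ whose instructions never pop, such that every $\cC_\mu({\bf P})$ is a tree. The depth of this tree is at most $9\mu g(\mu)$, and it is at least $ng(n)$ whenever $\mu>2n$.
\end{lemma}

\begin{proof}
We first build a machine ${\bf S}'$ that is allowed to pop. It has the stacks and states of $\bf S$, two more stacks $H_1,H_2$, and new states \emph{start} (the initial one), \emph{down} and \emph{up}. Its new symbols are $\bot$, the states $q$ of $\bf S$, the instructions $y$ of $\bf S$, and a copy $y'$ of each marked instruction. Its instructions are as follows.
\begin{center}
\begin{tabular}{lll}
old state & new state & action\\ \hline
\emph{start} & initial state of $\bf S$ & push $\bot$ on $H_1$\\
as in $y$ & as in $y$ & perform $y$, push $y$ on $H_1$\\
$q$ & \emph{down} & push $q$ on $H_2$\\
\emph{down} & \emph{down} & pop $y$ from $H_1$, push $y$ on $H_2$\\
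\emph{up} & \emph{down} & pop a marked $y$ from $H_2$, push $y'$ on $H_2$\\
\emph{down} & \emph{up} & pop $\bot$ from $H_1$, push $\bot$ on $H_1$\\
\emph{up} & \emph{up} & pop an unmarked $y$ from $H_2$, push $y$ on $H_1$\\
\emph{up} & \emph{up} & pop $y'$ from $H_2$, push $y$ on $H_1$
\end{tabular}
\end{center}
Different instructions leading to \emph{down} push different symbols on $H_2$. Different instructions leading to any other given state push different symbols on $H_1$. Hence at most one edge enters each configuration, and none enters the initial one. It follows that $\cC_\mu({\bf S}')$ is a tree with all edges directed away from the initial configuration.

Suppose that ${\bf S}'$ is in the state \emph{down} with $\bot\sigma$ on $H_1$. By induction on $|\sigma|$, its next $t(\sigma)$ steps are forced, do not touch the present contents of $H_2$, and bring it to the state \emph{up} with the same stack contents. Here
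$$t(\emptyset)=1,\qquad t(\sigma y)=\begin{cases}t(\sigma)+2&\text{if $y$ is unmarked},\\ 2t(\sigma)+3&\text{if $y$ is marked}.\end{cases}$$
So $t+3$ starts at $4$, grows by $2$ with each unmarked letter, and doubles with each marked letter.

Thus ${\bf S}'$ records a run $\sigma$ of $\bf S$, passes to \emph{down}, makes $t(\sigma)$ more steps and stops. This fits in stacks of height $\mu$ exactly when $|\sigma|<\mu$. If $\sigma$ has $j$ marked steps, then $t(\sigma)+3\le(2|\sigma|+4)2^j$. Hence the depth of $\cC_\mu({\bf S}')$ is at most $4\mu g(\mu)$. If $\mu>2n$, let $\sigma$ consist of $n$ idle steps followed by a run of length at most $n$ with $\nu(n)$ marked steps. Then $t(\sigma)\ge(2n+4)g(n)-3\ge ng(n)$.

To obtain $\bf P$, replace each instruction $I$ of ${\bf S}'$ by a new state and two instructions leaving it. One leads to the old state of $I$ and pushes the symbols that $I$ pops. The other leads to the new state of $I$ and pushes the symbols that $I$ pushes. Then $\cC_\mu({\bf P})$ is obtained from $\cC_\mu({\bf S}')$ by subdividing each edge once and attaching some pendant edges to the old vertices.
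\end{proof}

\subsection{A row of tiles as a stack}

Fix an odd prime $p$ greater than the number of symbols of $\bf P$, and identify the symbols with distinct non-zero elements of the field $\FF=\FF_p$. A \emph{tile} is a square whose sides carry elements of $\FF$:
$$\text{bottom } a,\qquad\text{top } a',\qquad\text{left } a'-a,\qquad\text{right } a'+a.$$
Any two adjacent sides determine the tile. For vectors $a,a'\in\FF^m$ and a non-zero $b\in\FF$, write $a\xrightarrow{b}a'$ if there is a row of $m$ tiles with matching sides that has bottom $a$, top $a'$, and the label $b$ at both ends.

\begin{lemma}\label{stack}
Let $m>0$ be odd, and let $\mu$ be the largest power of $p$ dividing $m$. There is an injective map $\sigma\mapsto[\sigma]\in\FF^m$, defined on the words of length at most $\mu$ in the alphabet $\FF\setminus\{0\}$, such that
\begin{itemize}
\item[(a)] $[\emptyset]=0$, and $[\sigma]\xrightarrow{b}[\sigma b]$ whenever $|\sigma|<\mu$;
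\item[(b)] there are no other relations $a\xrightarrow{b}a'$ in which $a$ or $a'$ lies in the image.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $a\in\FF^m$ with the polynomial $\sum_{i<m}a_iX^i$. Comparing coefficients, we see that $a\xrightarrow{b}a'$ is equivalent to $(1-X)a'-(1+X)a=b(1-X^m)$, that is, to
\begin{equation}\label{push}
a'=\zeta a+bJ,\qquad\text{where }\ \zeta=\frac{1+X}{1-X},\quad J=\frac{1-X^m}{1-X}.
\end{equation}
For a word of any length define the rational function
$$[b_1\dots b_k]=J\cdot(b_1\zeta^{k-1}+b_2\zeta^{k-2}+\dots+b_k).$$
Then $[\sigma b]=\zeta[\sigma]+bJ$, and different words give different functions.

Since $1-X^m=(1-X^{m/\mu})^\mu$, the polynomial $J$ vanishes at $X=1$ to order exactly $\mu-1$. For $k\ge1$ the second factor has a pole of order exactly $k-1$ at $X=1$, and it has no other poles, even at infinity. Hence $[\sigma]$ is a polynomial if and only if $|\sigma|\le\mu$, and then its degree is less than $m$. This gives (a), and also (b) in the case $a=[\sigma]$.

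Let (\ref{push}) hold with $a'=[\sigma']$. We have $\zeta(-1)=0$, and $J(-1)=1$ because $m$ is odd. So $a'(-1)=b$, while $[\sigma'](-1)$ is the last letter of $\sigma'$, or $0$ if $\sigma'$ is empty. Therefore $\sigma'=\sigma b$ for some $\sigma$, and $a=[\sigma]$.
\end{proof}

\subsection{Rules and tape words}

Let $\bf P$ have the set of states $Q$, the initial state $q_0$, and $\kappa$ stacks. The \emph{tape alphabet} is $Y=Q\times\FF^\kappa$, the \emph{blank} is $x=(q_0,0)$, and $F(Y)$ is the free group on $Y$. The instructions of $\bf P$ will be called \emph{rules}.

Let a rule $\theta$ lead from $q$ to $q'$ and push $b_i$ on the $i$-th stack for $i\in S$, where $S\subseteq\{1,\dots,\kappa\}$. We define a finite directed graph $\Gamma_\theta$ with vertex set $\FF^S\times\mathbb{Z}/2$. For each $\epsilon\in\mathbb{Z}/2$ and all $a,a'\in\FF^\kappa$ that agree outside $S$, it has an edge
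$$\text{from }\big((a'-a)|_S,\ \epsilon\big)\text{ to }\big((a'+a)|_S,\ \epsilon+1\big)$$
with \emph{bottom label} $(q,a)$ and \emph{top label} $(q',a')$. We single out the vertices $\lambda_\theta=(b,0)$ and $\rho_\theta=(b,1)$, where $b=(b_i)_{i\in S}$.

The graph $\Gamma_\theta$ is connected, because $p$ is odd. An edge is determined by one of its labels together with either its origin or its terminus. So a reduced path, which may also traverse edges backwards, has freely reduced bottom and top labels of the same length.

Let $\cR$ be the graph with vertex set $F(Y)$ that has an edge $c\to c'$ labelled $\theta$ whenever a reduced path in $\Gamma_\theta$ from $\lambda_\theta$ to $\rho_\theta$ has bottom label $c$ and top label $c'$.

\begin{lemma}\label{comp}
If $m$ is even, then $x^m$ is an isolated vertex of $\cR$. If $m$ is odd, then its component is isomorphic to $\cC_\mu({\bf P})$, where $\mu$ is the largest power of $p$ dividing $m$, and $x^m$ corresponds to the initial configuration.

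In both cases the component is a tree, and it consists of positive words of length $|m|$ if $m\ge0$ and of their inverses if $m<0$. In particular, it contains no other power of $x$.
\end{lemma}

\begin{proof}
Every path from $\lambda_\theta$ to $\rho_\theta$ has odd length, which settles the even case. Let $m>0$ be odd. Encode the configuration with state $q$ and stack contents $\sigma_1,\dots,\sigma_\kappa$ by the positive word of length $m$ whose $j$-th letter is $(q,[\sigma_1]_j,\dots,[\sigma_\kappa]_j)$. A directed path from $\lambda_\theta$ to $\rho_\theta$ of length $m$ changes the state, leaves the coordinates outside $S$ alone, and is a row of tiles with ends $b_i$ in each coordinate $i\in S$. By Lemma \ref{stack}, the edges of $\cR$ that begin or end at the code of a configuration are exactly the applications of rules within height $\mu$.

Finally, changing $\epsilon$ is a label-preserving automorphism of $\Gamma_\theta$ that interchanges $\lambda_\theta$ and $\rho_\theta$. So $c\mapsto c\iv$ is an automorphism of $\cR$, which settles the case $m<0$.
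\end{proof}

\section{The group without the hub}

\subsection{The group $M$}

We add one more rule $\theta_0$, which will lengthen a blank tape. The graph $\Gamma_{\theta_0}$ has two vertices $\lambda_0=\lambda_{\theta_0}$ and $\rho_0=\rho_{\theta_0}$ and two edges. The edge $\lambda_0\to\rho_0$ has empty bottom label and top label $x$. The edge $\rho_0\to\lambda_0$ has bottom label $x$ and empty top label. The rule $\theta_0$ contributes no edges to $\cR$.

The generators of $M$ are the \emph{horizontal} letters $y\in Y$ and the \emph{vertical} letters, which are the vertices of the disjoint union of all the graphs $\Gamma_\theta$. Each edge $v\to v'$ with bottom label $y$ and top label $y'$ gives a relation
$$yv'=vy'.$$
For $\theta_0$ these relations are $\lambda_0x=\rho_0=x\lambda_0$.

A reduced path in $\Gamma_\theta$ from $v$ to $v'$ with labels $c,c'$ gives a \emph{row} of at most $|c|+|c'|$ cells, with \emph{sides} $v,v'$, which proves $cv'=vc'$. If $\theta\ne\theta_0$, then $|c|=|c'|$. If $\theta=\theta_0$, then $c=x^m$ for some $m$, and $c'$ is $x^m$, $x^{m+1}$ or $x^{m-1}$ according as $v=v'$, $(v,v')=(\lambda_0,\rho_0)$ or $(v,v')=(\rho_0,\lambda_0)$.

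The presentation complex of $M$ is a rose with the cylinders $\Gamma_\theta\times[0,1]$ attached along the two labellings, and both labellings are injective on fundamental groups. So the standard theory of graphs of spaces \cite{SW} gives the following facts. The group $M$ is a multiple HNN extension of $F(Y)$, with one stable letter for each rule. Its Cayley complex is contractible and projects onto the Bass--Serre tree $T$, whose vertices are the cosets of $F(Y)$. Horizontal edges project to vertices, and vertical edges project to edges. Two vertical edges lie over the same edge of $T$ if and only if they are the sides of a row (Britton's lemma). In particular, each edge of $T$ has a rule and a direction.

We denote the projection to $T$ by a bar, and we often identify a path with its label. We say that replacing a word $u$ by $u'$ \emph{costs} $\area(u\iv u')$.

\begin{lemma}\label{quad}
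If a word $w$ is equal in $M$ to a reduced word $c\in F(Y)$, then $|c|\le|w|$, and replacing $w$ by $c$ costs at most $|w|^2$.
\end{lemma}

\begin{proof}
The projection of $w$ is a closed path in a tree. So if $w$ has vertical letters, then two of them, separated only by a horizontal word $c_1$, cross an edge of $T$ in opposite directions. Reduce $c_1$. A row replaces $c_1$ and these two letters by a horizontal word of length at most $|c_1|+1$. This shortens the word, costs at most $2|w|$, and is done at most $|w|/2$ times.
\end{proof}

\subsection{Mirrors and rungs}

Let $A$ be the subgroup generated by all the letters $\lambda_\theta$, and $B$ the subgroup generated by all the letters $\rho_\theta$, including $\theta=\theta_0$. A \emph{strand} is a reduced word in the $\lambda_\theta$ or a reduced word in the $\rho_\theta$, possibly empty. Consecutive letters of a strand cannot lie over the same edge of $T$, so strands project to geodesics.

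A \emph{left mirror} is a coset $oA$ together with its $\lambda_\theta$-edges, and a \emph{right mirror} is a coset $oB$ together with its $\rho_\theta$-edges. Each mirror $\cM$ is a tree that projects isomorphically onto a subtree $\bar\cM$ of $T$. Any two of its vertices are joined in it by a unique strand.

Let $\cM,\cN$ be mirrors. Over a vertex $\omega$ of $\bar\cM\cap\bar\cN$ there is a unique reduced horizontal path $c_\omega$ from $\cM$ to $\cN$, which we call a \emph{rung}. The rungs over the two ends of an edge of $\bar\cM\cap\bar\cN$ are the bottom and the top of a row whose sides lie in the mirrors.

\begin{lemma}\label{width}
Let $\gamma$ be a geodesic in $\bar\cM\cap\bar\cN$.
\begin{itemize}
\item[(a)] If one mirror is left and the other is right, then the $\theta_0$-edges of $\gamma$ are consecutive and have the same direction.
\item[(b)] In all cases, the maximal length of a rung over $\gamma$ is attained at an end of $\gamma$.
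\end{itemize}
\end{lemma}

\begin{proof}
If both mirrors are left or both are right, then all rungs have the same length. Let $\cM$ be left and $\cN$ right. A $\theta_0$-row takes $x^m$ to $x^{m+1}$, and every other row gives an edge of $\cR$. The rules along $\gamma$ form a reduced word. So a non-empty stretch of other edges between two $\theta_0$-edges would give a non-empty path in $\cR$, without backtracking, between two powers of $x$. This is impossible by Lemma \ref{comp}, and (a) follows. Hence the length of the rungs along $\gamma$ is first constant, then equal to $|m|$ for a monotone sequence of integers $m$, and then constant again. This gives (b).
\end{proof}

If a left mirror meets a right mirror, then they are a translate of the pair $(A,B)$. Put $T_0=\bar A\cap\bar B$ and $\omega_0=\bar1$. Since $T$ is a tree, every path from $A$ to $B$ has a vertex lying over $T_0$.

\begin{lemma}\label{T0}
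A geodesic in $T_0$ starting at $\omega_0$ consists of $|m|$ edges with the rule $\theta_0$, leading to the rung $x^m$, followed by edges whose rungs trace a path without backtracking in $\cR$. Every integer $m$ and every such path starting at $x^m$ occur. In particular, $A\cap B=\{1\}$.
\end{lemma}

\begin{proof}
The rung over $\omega_0$ is the empty word, which is isolated in $\cR$. So a non-trivial geodesic starts with a $\theta_0$-edge, and Lemma \ref{width}(a) gives its form. Its last rung is non-empty, whence $A\cap B=\{1\}$. Conversely, attaching a row with sides $\lambda_\theta,\rho_\theta$ to a rung gives another rung.
\end{proof}

\subsection{Two estimates}

\begin{lemma}\label{thin}
Let $w=uhu'h'$ be trivial in $M$, where $h$ and $h'$ are strands, and put $\delta=|u|+|u'|$. Then $\area(w)\le4\delta|w|$.
\end{lemma}

\begin{proof}
The projection of $w$ crosses every edge of $T$ equally often in the two directions. Let $h_0$ and $h_0'$ be the parts of $h$ and $h'$ lying over the edges that $h$ and $h'$ cross in opposite directions. They are subwords, because two geodesics in a tree meet in a segment. The other letters of $h$ and $h'$ can be matched with distinct letters of $u$ and $u'$, so there are at most $\delta$ of them.

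If $h_0$ is empty, then $|w|\le2\delta$ and Lemma \ref{quad} applies. Otherwise a cyclic shift of $w$ is $u_1h_0u_2h_0'$, where $|u_1|+|u_2|\le2\delta$ and $u_1,u_2$ represent elements of $F(Y)$. By Lemma \ref{quad}, at total cost at most $2\delta|w|$ we replace $u_1$ and $u_2$ by rungs (or their inverses) of length at most $2\delta$. The remaining loop is filled by $|h_0|\le|w|/2$ rows. Each of them has at most $4\delta$ cells by Lemma \ref{width}(b).
\end{proof}

The \emph{excess} $e(u)$ of a path $u$ is $|u|$ minus the distance in $T$ between the projections of its ends. We have $e(u)\ge0$ and $e(uu')\ge e(u)+e(u')$. If both ends of $u$ lie on one mirror, then the strand joining them has length $|u|-e(u)$.

\begin{lemma}\label{cross}
Let a left mirror $\cA$ meet a right mirror $\cB$. Let $u=u_1u_2u_3u_4$ be a path in which $u_1,u_3$ lead from $\cB$ to $\cA$ and $u_2,u_4$ lead from $\cA$ to $\cB$. Then the terminal vertex $o$ of $u_2$ is at distance at most $2e(u)$ from $\cA$.
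\end{lemma}

\begin{proof}
We may assume that $(\cA,\cB)=(A,B)$. Put $e=e(u)$. Let $\chi\colon M\to\mathbb{Z}$ be the homomorphism equal to $1$ on the horizontal letters and on $\rho_0$, and to $0$ on the other generators. It vanishes on $A$.

Choose vertices of $u_1$ and $u_4$ lying over $T_0$. Let $u'$ be the subpath between them, and let $\gamma\subseteq T_0$ be the geodesic between their projections. For each edge of $\gamma$ select the first edge of $u'$ above it; this edge is traversed in the direction of $\gamma$. At most $e$ edges of $u'$ are not selected. By Lemma \ref{width}(a), $\chi$ does not take both values $1$ and $-1$ on selected edges. So one of these values occurs at most $e$ times along $u_2u_3$. The other occurs equally often, since $u_2u_3$ begins and ends in $A$. Hence $|\chi(o)|=|\chi(u_2)|\le e$.

The vertex $\bar o$ is at distance at most $e/2$ from $\gamma$. So a strand in $B$ of length at most $e/2$ joins $o$ to the end of a rung $c$, and $|\chi(c)|\le3e/2$. By Lemmas \ref{T0} and \ref{comp}, $c$ or $c\iv$ is a positive word. Therefore $|c|=|\chi(c)|\le3e/2$, and the lemma follows.
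\end{proof}

\section{The group $G$}

\subsection{Adding the hub}

Put $L=104$. The finitely presented group $G$ is obtained from $M$ by adding two generators $\xi,\eta$ and the relations
$$\xi^2=\eta^2=1,\qquad[\xi,\lambda_\theta]=[\eta,\rho_\theta]=1\ \text{ for all rules }\theta,\qquad(\xi\eta)^L=1.$$
Killing $\xi$ and $\eta$ retracts $G$ onto $M$. We \emph{trace} a word in the generators of $G$ in the Cayley graph of $M$ by standing still at the letters $\xi^{\pm1},\eta^{\pm1}$. The \emph{mirror} of an occurrence of $\xi^{\pm1}$ read at a vertex $o$ is $oA$, and that of an occurrence of $\eta^{\pm1}$ is $oB$. Thus every traced word has a sequence of mirrors.

We use Greendlinger's lemma for free products \cite[Theorem V.9.3]{LS}. It says that if a symmetrized subset $R$ of a free product satisfies the condition $C'(\varepsilon)$ with $\varepsilon\le1/6$, then the normal form of each non-trivial element of the normal closure of $R$ contains a subword of some $r\in R$ of length greater than $(1-3\varepsilon)|r|$.

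\begin{lemma}\label{green}
Let $w$ be trivial in $G$ and have a non-empty sequence of mirrors. Then this sequence has either two equal consecutive terms, or $201$ consecutive terms $\cB,\cA,\cB,\dots,\cA,\cB$, where $\cA$ is a left mirror and $\cB$ is a right mirror that meets it.
\end{lemma}

\begin{proof}
Take the free product of groups of order $2$, one for each mirror. Let $W$ be its quotient by the relators $(\cA\cB)^L$ and $(\cB\cA)^L$ for all left mirrors $\cA$ and right mirrors $\cB$ that meet. The group $M$ acts on $W$ by translating mirrors, and $\xi\mapsto A$, $\eta\mapsto B$ extends the identity of $M$ to a homomorphism $G\to W\rtimes M$. The $W$-component of the image of $w$ is the product of its mirrors, so this product is trivial in $W$.

If no two consecutive mirrors are equal, then the product is a non-empty normal form in the free product. Two consecutive letters determine a relator, so the relators satisfy $C'(1/L)$. Hence the product contains more than $2L-6=202$ consecutive letters of a relator.
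\end{proof}

\subsection{Disks}

\begin{lemma}\label{disk}
Let $c$ label a path from a left mirror to a right mirror that meets it. Then the word $D(c)=(\xi c\eta c\iv)^L$ is trivial in $G$, and its area is $O\big((|c|+1)^2g(2|c|)\big)$.
\end{lemma}

\begin{proof}
We may assume that the mirrors are $A$ and $B$. The path $\bar c$ passes through some $\omega\in T_0$. So $c=hc_\omega(h')\iv$ in $M$, where $h$ and $h'$ are strands in $A$ and $B$ with $|h|+|h'|\le|c|$. By Lemma \ref{quad}, we have $m:=|c_\omega|\le2|c|$, and this substitution costs $O(|c|^2)$. Commuting $\xi$ with $h$ and $\eta$ with $h'$, we transform $D(c)$ into a conjugate of $D(c_\omega)$ at total cost $O(|c|^2)$.

Now move along the geodesic from $\omega$ to $\omega_0$. By Lemmas \ref{T0}, \ref{comp} and \ref{tree}, it has at most $m+9mg(m)$ edges, and its rungs have length at most $m$. To pass from $D(c_\omega)$ to a conjugate of the corresponding word for the next vertex, we use $2L$ copies of a row and $2L$ commutations, at cost $O(m)$. At $\omega_0$ we arrive at the relator $(\xi\eta)^L$.
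\end{proof}

\section{Upper bound for areas over $G$}\label{upper}

Fix $n\ge1$. In this section the letters $\xi,\eta$ occur with exponent $+1$ only. A \emph{partitioned word} is a word of length at most $n$ cut into \emph{blocks}, each of which is a strand or a single letter. If the blocks of $w$ have lengths $l_1,l_2,\dots$, then its \emph{weight} is
$$\|w\|=\sum_i\phi(l_i),\qquad\text{where }\ \phi(l)=l(3n-l).$$
It is an integer between $0$ and $3n^2$.

Let $V$ be a subword made of blocks and containing neither $\xi$ nor $\eta$. Denote by $\delta(V)$ the number of its letters outside a longest block ($0$ if $V$ is empty). Then $\|V\|-\phi(|V|)=|V|^2-\sum l_i^2\ge|V|\delta(V)$, where the sum is over the blocks of $V$. Also, $\phi$ has slope at least $n$ on $[0,n]$. So if both ends of $V$ lie on one mirror, and the strand $h$ joining them is taken as a single block, then
\begin{equation}\label{gain}
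\|V\|-\|h\|\ \ge\ |V|\,\delta(V)+n\,e(V).
\end{equation}

\begin{lemma}\label{step}
Let a partitioned word $w$ be trivial in $G$ and contain $\xi$ or $\eta$. Then it can be replaced by a shorter partitioned word $w'$ with $\|w'\|<\|w\|$, at cost
$$O\big(g(4n)\,(\|w\|-\|w'\|)\big).$$
\end{lemma}

\begin{proof}
We consider the two cases of Lemma \ref{green}.

\medskip
{\bf Case 1.} The word $w$ has a subword $zVz$, where $z\in\{\xi,\eta\}$, the word $V$ is over the generators of $M$, and the two letters $z$ have the same mirror. Replace this subword by the strand $h$ joining the ends of $V$ in that mirror. By (\ref{gain}), the weight drops by at least $|V|\delta(V)+n$.

All but at most $\delta(V)+1$ letters of $Vh\iv$ lie in two strands. (The term $1$ covers the case where the longest block is a single letter that is not a strand.) So replacing $V$ by $h$ costs $O(|V|\delta(V)+n)$ by Lemma \ref{thin}. Replacing $zhz$ by $h$ costs $O(n)$.

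\medskip
{\bf Case 2.} The word $w$ has a subword
$$U=z_0u_1z_1u_2\dots u_{200}z_{200},$$
where the $u_i$ are words over the generators of $M$. For even $i$ the letter $z_i$ is $\eta$ and has mirror $\cB$, and for odd $i$ it is $\xi$ and has mirror $\cA$. These two mirrors meet. Let $o_i$ be the vertex at which $z_i$ is read.

\emph{The new word.} Among the $50$ paths $u_{4i+1}u_{4i+2}u_{4i+3}u_{4i+4}$, $0\le i<50$, choose one of least excess $e$. Let $o_j\in\cB$ be the terminal vertex of its second factor. Put $V=u_1\dots u_j$ and $V'=u_{j+1}\dots u_{200}$. Each of the other $49$ paths lies in $V$ or in $V'$, so
\begin{equation}\label{49}
e(V)+e(V')\ge49e.
\end{equation}
By Lemma \ref{cross}, there is a path $c$ from $\cA$ to $o_j$ with $|c|\le2e\le2n$.

Let $h_i$ be the strand in the mirror of $z_i$ that leads from $o_i$ to the initial vertex of $c$ (for odd $i$) or to $o_j$ (for even $i$). Then in $M$
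\begin{equation}\label{ui}
u_i=h_{i-1}c\iv h_i\iv\ \ (i\text{ odd}),\qquad u_i=h_{i-1}c\,h_i\iv\ \ (i\text{ even}).
\end{equation}
Since $z_i$ commutes with $h_i$, we obtain $U=h_0(\eta c\iv\xi c)^{100}\eta\,h_{200}\iv$ in $G$. By Lemma \ref{disk}, $(\eta c\iv\xi c)^{104}=1$. Hence $U$ is equal in $G$ to
$$U'=h_0\,Z\,h_{200}\iv,\qquad\text{where }\ Z=(c\iv\xi c\eta)^3c\iv\xi c,\quad|Z|\le16e+7.$$
Replace $U$ by $U'$, taking as blocks $h_0$, $h_{200}\iv$ and the single letters of $Z$.

\emph{The drop in weight.} The strands $h_0$ and $h_{200}\iv$ join the ends of $V$ and of $V'$, respectively. By (\ref{49}), $|U|-|U'|\ge49e+201-(16e+7)>0$. A single letter has weight $3n-1$. So by (\ref{gain}) and (\ref{49}), the weight drops by at least
$$|V|\delta(V)+|V'|\delta(V')+49ne+(194-16e)(3n-1),$$
and this is at least
$$E:=|V|\delta(V)+|V'|\delta(V')+n(e+1).$$

\emph{The cost.} Consider the relation (\ref{ui}) for some $i\le j$. Write $\delta=\delta(V)$, and let a longest block of $V$ lie in $u_{i_0}$ (if $V$ is empty, take $i_0=1$). Since strands project to geodesics,
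$$|h_i|\le|u_{i+1}\dots u_j|+|c|\qquad(0\le i\le j).$$
In particular, the relation has length at most $3(|V|+|c|)$.

If $i<i_0$, then $|u_i|\le\delta$, and we apply Lemma \ref{thin} to the strands $h_{i-1}$ and $h_i$. If $i\ge i_0$, then $|h_i|\le\delta+|c|$. In this case we apply the lemma to $h_{i-1}$ and to the longest block of $V$, provided that this block is a strand and $i=i_0$; otherwise the second strand is empty. In all cases at most $2(\delta+|c|)+1$ letters lie outside the two strands. So the relation has area
$$O\big((\delta+|c|+1)(|V|+|c|)\big)=O\big(|V|\delta+n(e+1)\big)=O(E).$$
The relations with $i>j$ are treated symmetrically, using $V'$.

Commuting the letters $z_i$ with the strands $h_i$ costs $O(n)$. The one application of Lemma \ref{disk} costs $O\big((e+1)^2g(4n)\big)=O(g(4n)E)$. Thus the total cost is $O(g(4n)E)$.
\end{proof}

\begin{lemma}\label{ub}
The Dehn function of $G$ is $O(n^2g(4n))$.
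\end{lemma}

\begin{proof}
Take a trivial word of length at most $n$. Replace $\xi\iv,\eta\iv$ by $\xi,\eta$, at cost at most $n$, and cut the word into single letters. Apply Lemma \ref{step} until no $\xi$ or $\eta$ is left. The drops in weight add up to at most $3n^2$, so the total cost is $O(n^2g(4n))$. The remaining word is trivial in the retract $M$, and its area is at most $n^2$ by Lemma \ref{quad}.
\end{proof}

\section{Proofs of Theorems \ref{gen} and \ref{main}}

\subsection{The Dehn function of $G$}

\begin{lemma}\label{lb}
Let $m>0$, and let a word $c$ be at distance $l$ from $x^m$ in $\cR$. Then $D(c)$ is trivial in $G$, and $\area(D(c))\ge2Lml$.
\end{lemma}

\begin{proof}
By Lemma \ref{T0}, $c$ labels a rung $c_\omega$ from $A$ to $B$, so $D(c)$ is trivial by Lemma \ref{disk}. We work with integral cellular chains in the Cayley complex of $M$. The rows over the geodesic from $\omega_0$ to $\omega$ form a $2$-chain $\Sigma$ such that $\partial\Sigma-c_\omega$ is supported on $A\cup B$. The last $l$ rows have $m$ distinct cells each, and different rows lie over different edges of $T$. So at least $ml$ cells have coefficient $\pm1$ in $\Sigma$.

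For a word $w$ in the generators of $G$ and a vertex $o$, define a $1$-chain $\langle w\rangle_o$ as follows. Trace $w$ from $o$, carrying a sign that is initially $+$. Reverse the sign at each letter $\xi^{\pm1}$ or $\eta^{\pm1}$ whose mirror is $A$ or $B$. Add up the traversed edges, each with the current sign. This chain is invariant under free reduction of $w$. If $o$ is the initial vertex of $c_\omega$, then
$$\langle D(c)\rangle_o=-2Lc_\omega.$$

Every relator $R$ of $G$, traced from any vertex, gives a closed path and an even number of sign reversals; for $(\xi\eta)^L$ this holds because $L$ is even. Hence, if $D(c)$ is freely equal to a product of $N$ conjugates of relators and their inverses, then $\langle D(c)\rangle_o$ is a sum of $N$ chains $\pm\langle R\rangle_{o'}$. For a relator of $M$, such a chain is the boundary of a cell, up to sign. For $\xi^2$, $\eta^2$ and $(\xi\eta)^L$ it is zero. For a commutator it is zero unless the mirror involved is $A$ or $B$, and then it is supported on that mirror.

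Thus there is a $2$-chain $\Sigma'$ with at most $N$ cells, counted with multiplicity, such that $\partial\Sigma'+2Lc_\omega$ is supported on $A\cup B$. So the cycle $\partial(\Sigma'+2L\Sigma)$ is supported on $A\cup B$. By Lemma \ref{T0}, $A\cup B$ consists of two trees with one common vertex, and therefore this cycle is zero. The Cayley complex is contractible and $2$-dimensional, so $\Sigma'=-2L\Sigma$. Hence $N\ge2Lml$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $d$ be the Dehn function of $G$. By Lemma \ref{ub}, $d\preceq n^2g(n)$. Given $n\ge1$, choose a power $m$ of $p$ with $2n<m\le2pn$. By Lemmas \ref{comp} and \ref{tree}, some word $c$ of length $m$ is at distance at least $ng(n)$ from $x^m$ in $\cR$. The word $D(c)$ has length $2L(m+1)\le6Lpn$, and its area is at least $n^2g(n)$ by Lemma \ref{lb}. So $n^2g(n)\le d(6Lpn)$.
\end{proof}

\subsection{Suitable functions}

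\begin{proof}[Proof of Theorem \ref{main}]
Let ${\bf M}_0$ and $c$ be as in Definition \ref{sui}. Consider the following Turing machine. It guesses positive integers $r$ and $k$ and writes them in unary. It runs ${\bf M}_0$ on $a^k$ for at most $r$ steps, and stops unless ${\bf M}_0$ accepts. If ${\bf M}_0$ accepts, the machine idles for at least $r^3$ and at most $O(r^3)$ steps. Then it computes
$$j=\big\lfloor\log_2\big(r^{3(s-2)}k^3\big)\big\rfloor$$
by binary arithmetic, and makes $j$ marked steps. No other steps are marked. The whole computation takes $O(r^3+k)$ steps.

If a computation of length at most $n$ has a marked step, then $r^3\le n$. By (b), $k=f(n')$ for some $n'\le cr^3\le cn$, and so $k\le f(cn)$. Therefore
$$2^{\nu(n)}\le n^{s-2}f(cn)^3.$$

Conversely, given $n$, take $r=\lceil cn^{1/3}\rceil$ and $k=f(n)$. By (a) and (i), there is a complete computation with these guesses, and its length is at most $Cn$ for an integer $C$ independent of $n$. Therefore
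$$2^{\nu(Cn)}\ge\tfrac12\,n^{s-2}f(n)^3.$$

So $n^22^{\nu(n)}$ is equivalent to $n^sf(n)^3$, and Theorem \ref{gen} completes the proof.
\end{proof}

\end{document}
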